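\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{{\mathbb{R}}}

\begin{document}

\title{Complete Graphs with Fewer Knots and Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that, for large $n$, no straight-line embedding of $K_n$ in
$\R^3$ has the least possible number of knotted cycles. This disproves
the conjecture of Politano and Rowland that the canonical book
representation attains the minimum. We also show that, for large $m$
and $n$, neither the canonical book representation of $K_n$ nor the fan
embedding of $K_{m,n}$ has the least possible number of non-split
two-component links. The second statement disproves a conjecture of
Fleming and Mellor for two-component links.
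\end{abstract}

\section{Introduction}

The \emph{number of knots} in an embedding of a graph into $\R^3$ is
the number of cycles that are nontrivial knots. The \emph{number of
links} is the number of pairs of disjoint cycles that form non-split
links. Conway and Gordon \cite{CG} proved that every embedding of $K_6$
has at least one link and that every embedding of $K_7$ has at least
one knot. Both bounds are attained. Fleming and Mellor \cite{FM} began
the search for the minimum in larger graphs, showing for instance that
the least number of links in $K_7$ is $21$. Abrams, Mellor, and Trott
\cite{AMT} found further values and bounds for small graphs and for
some multipartite families.

Two embeddings have been proposed as minimizers for graphs of every
size. The first is the \emph{canonical book representation} of $K_n$,
due to Endo and Otsuki \cite{EO, Ot}. Up to isotopy and reflection, its
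vertices $1,\dots,n$ lie in order on the spine of a book, and page $j$
holds the edges $ji$ with $i>j$. It has exactly one link when $n=6$ and
exactly one knot when $n=7$. Politano and Rowland \cite{PR} counted its
knots for $n\le 11$. They conjectured that for every $n$ it has the
fewest knots of any embedding of $K_n$.

The second is the \emph{fan embedding} of $K_{m,n}$. Here the vertices
of one part lie on the spine, and each vertex of the other part lies,
with its edges, in a page of its own. Equivalently, the two parts lie
on two skew lines and the edges are straight. Fleming and Mellor
\cite{FM} proved that it has the fewest links when $m=4$, and
conjectured that it has the fewest links for all $m$ and $n$.

In this paper we show that both embeddings stop being minimizers once
the graph is large. For knots the failure affects every straight-line
embedding, of which the canonical book representation is one up to
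isotopy. There is a constant $c$ such that each straight-line embedding
of $K_n$ with $n\ge c$ has at least $2^{n-c}$ more knots than the
minimum (Theorem \ref{thmknots}). For $c\le m\le n$, the fan embedding
of $K_{m,n}$ has at least $((m-c)!)^2$ more links than the minimum
(Theorem \ref{thmfan}). The canonical book representation also has too
many links (Theorem \ref{thmbook}). Links with more than two components
are discussed in Remark \ref{remcomp}. The closest earlier result that
we know of is due to Naimi and Pavelescu \cite{NP}: every straight-line
embedding of $K_9$ contains a non-split three-component link, although
some other embedding does not.

We find a set $E$ of edges, of bounded size, such that every knot or
link containing $E$ is nontrivial. We then change the embedding in a
way that affects only the knots or links containing all of $E$, and
that undoes some of them. The use of Brunnian moves to alter selected
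cycles of a graph goes back to Yasuhara \cite{Ya} and to Taniyama and
Yasuhara \cite{TY}.

\section{Key Lemmas}

All embeddings are piecewise linear. We regard $\R^3$ as a subset of
$S^3$, so that a closed half-space together with the point at infinity
is a ball. Let $P_r$ be the pure braid group on $r$ strands, and let
$\sigma_1,\dots,\sigma_{r-1}$ be the usual generators of the braid
group. Suppose that a cylinder $D^2\times[0,1]$ meets a link in a
trivial braid. To \emph{insert} a pure braid $\beta$ is to replace this
trivial braid by $\beta$. Put
\[
\beta_1=\sigma_1^2,\qquad \beta_k=[\beta_{k-1},\sigma_k^2]\in P_{k+1}.
\]
Inserting $\beta_k^{\pm1}$ is the pure braid form of Habiro's
\emph{$C_k$-move} \cite{Ha}. Two knots are \emph{$C_k$-equivalent} if
they are related by $C_k$-moves and isotopies. We will use the
following three theorems.

\begin{description}
\item[(A)] (Conway and Gordon \cite{CG}) Every embedding of $K_7$
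contains a knotted Hamiltonian cycle.
\item[(B)] (Negami \cite{Ne}) For each knot $K$ there is an $R$ such
that every straight-line embedding of $K_R$ contains a cycle of type
$K$.
\item[(C)] (Gusarov \cite{Gu}, Habiro \cite{Ha}) For each $k$, the
$C_k$-equivalence classes of oriented knots form a group under
connected sum. Thus for each $K$ there is a $K'$ such that $K\#K'$ is
$C_k$-equivalent to the unknot.
\end{description}

\begin{defn}
Let $L=L_1\cup\dots\cup L_t$ be a link and let $p_1,\dots,p_t\ge1$.
Suppose that a cylinder meets $L$ in a trivial braid, in which $p_i$
strands of $L_i$ are marked for each $i$. A \emph{Brunnian move of type
$(p_1,\dots,p_t)$} is the insertion of a pure braid which becomes
trivial when any one marked strand is deleted.
\end{defn}

Deleting strand $i$ kills $\sigma_i^2$, and so it kills $\beta_k$ if
$i\le k$. Hence a $C_k$-move on a knot is a Brunnian move of type
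$(k)$. Our first lemma carries out Brunnian moves inside a graph.

\begin{lem}\label{lemgraph}
Let $f$ be an embedding of a graph $G$, and let
$\lambda=\lambda_1\cup\dots\cup\lambda_t$ be a union of disjoint cycles
of $G$. Let $E$ consist of $p_i\ge1$ edges of $\lambda_i$ for each $i$.
Let $U$ be a ball that misses $f(E)$ and meets $f(\lambda)$ in one
unknotted arc. Suppose that $L'$ is obtained from $f(\lambda)$ by
isotopies and Brunnian moves of type $(p_1,\dots,p_t)$. Then there is
an embedding $g$ of $G$ such that:
\begin{itemize}
\item $g(\lambda)$ is isotopic to $L'$;
\item for each $e\in E$, the restrictions of $f$ and $g$ to $G-e$ are
isotopic;
\item $g^{-1}(U)=f^{-1}(U)$, and $g=f$ on this set.
\end{itemize}
\end{lem}

\begin{proof}
By induction it is enough to treat one move, whose cylinder we may take
to lie on $f(\lambda)$ itself. We keep $f$ fixed and reposition the
cylinder by ambient isotopies that preserve $f(\lambda)$ as a set. This
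does not change the link type produced by the move.

First shorten the strands and slide them along $f(\lambda)$, keeping
their cyclic order on each component. Put one marked strand in the
interior of each edge of $E$, and put each unmarked strand in the same
edge as the marked strand that precedes it.

Next take an arc $\tau$ in the middle disk of the cylinder that passes
once through each strand. The cylinder can be shrunk into any
neighborhood of $\tau$. The ball $U$ is a regular neighborhood of an
arc of $f(\lambda)$ that misses $\tau$, so $\tau$ can be pushed off $U$
by an isotopy fixing $f(\lambda)$. By general position, $\tau$ can also
be made to miss $f(G)\smallsetminus f(\lambda)$. After shrinking, the
cylinder misses $U$ and meets $f(G)$ only in its strands.

Insert the braid, and call the resulting embedding $g$. The first and
third properties hold by construction. Deleting an edge of $E$ deletes
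a marked strand. What remains of the braid is then trivial, which gives
the second property.
\end{proof}

The next lemma is a form of \textbf{(B)} that will let us build
connected sums from straight edges. A finite set of points is
\emph{generic} if no four are coplanar and no two have the same height.

\begin{lem}\label{lempolygon}
For each knot $K$ there is an $M$ with the following property. Any
generic set of $M$ points contains the vertices of a polygon of type
$K$, with at least five vertices, in which the two lowest vertices are
adjacent and the two highest vertices are adjacent.
\end{lem}

\begin{proof}
Call a class $\mathcal F$ of polygons \emph{unavoidable} if, for some
$R$, every generic set of $R$ points contains the vertices of a member
of $\mathcal F$. By \textbf{(B)}, the polygons of type $K$ form an
unavoidable class.

Let $\mathcal F$ be unavoidable and take a generic set of $M$ points,
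with $M$ large. For some $s\le R$, at least $\frac1R\binom MR$ of its
$R$-subsets contain a member of $\mathcal F$ with $s$ vertices. Each
such member lies in $\binom{M-s}{R-s}$ of the subsets. So there are at
least $\epsilon M^s$ such members, where $\epsilon>0$ depends only on
$R$. Deleting the lowest vertex of one of them leaves a path on $s-1$
vertices, and there are at most $M^{s-1}$ such paths. Hence some path
$P$ can be closed up to a member of $\mathcal F$ by at least
$\epsilon M$ different points, all lower than $P$.

The planes spanned by triples of vertices of $P$ cut $\R^3$ into open
convex cells, whose number is bounded in terms of $R$. So two of these
points, say $w$ and $w'$, lie in the same cell. Let $x$ and $y$ be the
ends of $P$, and consider the triangle $yww'$. If it met an edge of $P$
not containing $y$, then the segment $ww'$ would meet the plane spanned
by $y$ and that edge, which is impossible. By genericity, the edge of
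$P$ at $y$ meets the triangle only in $y$, and the edge $wx$ meets it
only in $w$. We may therefore replace the edge $yw$ of the polygon
$P\cup yw\cup wx$ by the path $yw'w$ without changing the knot type.

Thus from $\mathcal F$ we get a new unavoidable class, with the same
knot types, by splitting the lowest vertex into two adjacent vertices
that lie below all the others. Apply this to the polygons of type $K$.
Then apply it upside down to the resulting class.
\end{proof}

For links we will use the untwisted Bing double $BD(J)=C\cup D$ of a
knot $J$. It consists of two parallel copies of $J$, with the zero
framing, except at two clasps. The clasps divide $J$ into two arcs.
Along one arc both copies belong to $C$, and along the other both
belong to $D$. The clasps can be slid freely along $J$. When they are
close together, $D$ is the boundary of a long band following $J$, and
$C$ is a small ring hooked through both ends of the band. The Bing
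double of the unknot is the trivial link.

\begin{lem}\label{lembing}
Let $p,q\ge1$ and $k=p+q$. If $J$ and $J'$ are $C_k$-equivalent, then
$BD(J)$ and $BD(J')$ are related by isotopies and Brunnian moves of
type $(p,q)$.
\end{lem}

\begin{proof}
We may assume that $J'$ is obtained from $J$ by inserting
$\beta=\beta_k^{\pm1}$. Place the two clasps outside the cylinder so
that, among the strands $1,\dots,k$, exactly $p$ are doubled by $C$ and
$q$ are doubled by $D$. Slide all twists out of the cylinder. Then
$BD(J)$ meets the cylinder in a trivial braid on $2k+2$ strands.

Let $d\colon P_{k+1}\to P_{2k+2}$ be the homomorphism that doubles each
strand in the plane of the diagram. Since $k\ge2$, the braid $\beta$ is
a commutator of pure braids, and the signed number of crossings between
any two of its strands is zero. So inserting $\beta$ does not change
the writhe, and inserting $d(\beta)$ turns $BD(J)$ into $BD(J')$.

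Let $N_i^0$ and $N_i^1$ be the normal subgroups of $P_{2k+2}$ killed by
deleting the first and the second copy of strand $i$, respectively. The
subgroup killed by deleting both copies is $N_i^0N_i^1$. Indeed,
suppose that $\alpha$ is killed by deleting both. Replace the first
copy by a straight strand in front of all the others to get $\alpha'$.
Then $\alpha'\in N_i^1$ and $\alpha(\alpha')^{-1}\in N_i^0$. In
particular, $d(\sigma_i^2)\in N_i^0N_i^1$.

Normal subgroups satisfy $[XY,Z]=[X,Z][Y,Z]$ and
$[X,Z]=[Z,X]\subset X\cap Z$. It follows that
\[
d(\beta)\in[\dots[N_1^0N_1^1,N_2^0N_2^1],\dots,N_k^0N_k^1]
\subset\prod_{\delta\in\{0,1\}^k}
\bigl(N_1^{\delta_1}\cap\dots\cap N_k^{\delta_k}\bigr).
\]
Write $d(\beta)$ as a product accordingly, and insert the factors one
at a time in successive slices of the cylinder. For the factor indexed
by $\delta$, mark the copy $\delta_i$ of strand $i$ for each $i\le k$.
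This marks $p$ strands of $C$ and $q$ strands of $D$, so each insertion
is a Brunnian move of type $(p,q)$.
\end{proof}

Let $B$ be a ball that meets a knot $J$ in a trefoil arc. Form $BD(J)$
with $C$ a small ring inside $B$, placed just after the knotted part of
the arc. Let $T$ be the tangle $B\cap BD(J)$. It consists of $C$ and
two strings. The first string runs along the trefoil, hooks around $C$,
and returns parallel to itself. The second string only hooks around
$C$. The proof of the next lemma is an innermost disk argument of the
kind used by Lickorish \cite{Li}.

\begin{lem}\label{lemtangle}
Every two-component link $L$ that meets $B$ in the tangle $T$ is
non-split.
\end{lem}

\begin{proof}
Write $L=C\cup D'$, so that $D'$ contains both strings of $T$. Choose
disjoint balls $B_1$ and $B_2$ in $B$, where $B_1$ meets $L$ in two
parallel trefoil arcs and $B_2$ meets $L$ in $C$ and the two hooks.
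Then $D'$ passes through these balls in the cyclic order
$B_1,B_2,B_1,B_2$.

We claim that no essential curve on $\partial B_i\smallsetminus L$
bounds a disk in $B_i\smallsetminus L$. Such a disk would separate the
two arcs of $D'\cap B_i$. In $B_2$ it would then separate $C$ from one
of the hooks, although $C$ is a meridian of each hook. In $B_1$ it
would cut off a ball meeting $L$ in a single trefoil arc. But the two
arcs in $B_1$ can be closed up outside $B_1$ to form the boundary of a
band, which is an unknot and has no trefoil summand. This proves the
claim.

Suppose that a sphere $S$ separates $C$ from $D'$. Choose $S$
transverse to $\partial B_1\cup\partial B_2$, with as few circles of
intersection as possible. Every circle is then essential in
$\partial B_i\smallsetminus L$. Otherwise we could surger $S$ along an
innermost disk in $\partial B_i\smallsetminus L$, and one of the two
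resulting spheres would separate $C$ from $D'$ with fewer circles.
\smallskip

\textbf{Case 1:} There are no circles.
\smallskip

The ball $B_2$ meets both components, so $S$ must lie inside $B_2$.
Then $S$ bounds a ball in $B_2$ that contains $C$ and misses $D'$. This
is impossible, since $C$ is a meridian of each hook.
\smallskip

\textbf{Case 2:} There is at least one circle.
\smallskip

Let $\Delta$ be an innermost disk on $S$, with boundary on
$\partial B_i$, and let $B_j$ be the other ball. By the claim, $\Delta$
lies outside $B_i$, and it is disjoint from $B_j$. Its boundary is
essential, so $\Delta$ divides the ball complementary to $B_i$ into two
parts, each containing one of the two arcs of $D'\smallsetminus B_i$.
Both of these arcs meet the connected set $B_j$, a contradiction.
\end{proof}

\section{Main results}

\begin{thm}\label{thmknots}
There is a constant $c$ such that, for every $n\ge c$ and every
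straight-line embedding $f$ of $K_n$, some embedding of $K_n$ has at
least $2^{n-c}$ fewer knots than $f$.
\end{thm}

\begin{proof}
A small perturbation makes the vertices generic without changing the
isotopy class of $f$. Label them $v_1,\dots,v_n$ in order of increasing
height. Let $\Pi$ be a horizontal plane between $v_6$ and $v_7$.

We first find the set $E$. For $1\le i\le6$, cut the edge $v_iv_{i+6}$
off at $\Pi$, and join the six cut ends by segments to one point above
$\Pi$. With the edges among $v_1,\dots,v_6$, this gives an embedding of
$K_7$. By \textbf{(A)} it has a Hamiltonian cycle of a nontrivial knot
type $K$. The part of this cycle above $\Pi$ is unknotted. Hence $K_n$
contains a path $E$ with seven edges, whose interior vertices are
$v_1,\dots,v_6$ and whose ends are two distinct vertices among
$v_7,\dots,v_{12}$, such that the part of $E$ below $\Pi$ is an arc of
type $K$. Orient $E$, and with it $K$.

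If a cycle contains $E$, then all its other edges have both ends above
$\Pi$. These edges are straight, so they lie above $\Pi$, and the cycle
has $K$ as a summand. Thus every cycle containing $E$ is knotted in
$f$.

By \textbf{(C)}, choose an oriented knot $K'$ such that $K\#K'$ is
$C_7$-equivalent to the unknot. Let $M$ be given by Lemma
\ref{lempolygon} for $K'$. Since $K$ is the type of a polygon with nine
edges, it has only finitely many possible values. We may therefore take
$M$ independent of $f$ and $n$. Put $c=M+12$.

Among $v_{13},\dots,v_c$ choose a polygon $Z$ as in Lemma
\ref{lempolygon}, oriented so that it has type $K'$. Let $w,w'$ be its
two lowest vertices and $u,u'$ its two highest. Delete the edge $ww'$,
and join $w$ and $w'$ to the two ends of $E$, in the way that respects
the orientations. Call the resulting cycle $\lambda$. Let $\Pi'$ be a
horizontal plane just above both $w$ and $w'$. The part of $Z$ below
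$\Pi'$ is an arc with a single minimum, so the part above $\Pi'$ is an
arc of type $K'$. Between $\Pi$ and $\Pi'$ the cycle $\lambda$ consists
of two monotone arcs. Hence $f(\lambda)$ has type $K\#K'$.

Let $U$ be the half-space above a horizontal plane just below both $u$
and $u'$. It misses $E$, and it meets $f(\lambda)$ in an arc with a
single maximum, which is unknotted. A $C_7$-move is a Brunnian move of
type $(7)$. So Lemma \ref{lemgraph} gives an embedding $g$ in which
$\lambda$ is unknotted, and in which every cycle that omits an edge of
$E$ has the same knot type as in $f$. All other cycles are knotted in
$f$. Therefore every cycle that is knotted in $g$ is knotted in $f$.

Finally, let $X$ be any subset of $\{v_{c+1},\dots,v_n\}$. Replace the
edge $uu'$ of $\lambda$ by the path that starts at $u$, visits $X$ in
order of increasing height, and ends at $u'$. The resulting cycle
$\lambda_X$ contains $E$, so it is knotted in $f$. In $g$ it agrees
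with $\lambda$ outside $U$ and meets $U$ in an arc with a single
maximum, so it is unknotted. There are $2^{n-c}$ such cycles.
\end{proof}

\begin{cor}
For all sufficiently large $n$, the canonical book representation does
not have the least number of knots among the embeddings of $K_n$. Thus
the conjecture of Politano and Rowland is false.
\end{cor}

\begin{proof}
Place vertex $i$ at $(i,i^2,i^3)$, use straight edges, and project to
the first two coordinates. The vertices are in convex position, and the
crossings are between the edges $ik$ and $jl$ with $i<j<k<l$. No four
points of the curve $(t,t^2,t^3)$ are coplanar, so by continuity the
same one of these two edges is always on top. At every crossing, then,
the edges are stacked in the order of their smaller ends. Up to
reflection, this is the diagram of the canonical book representation
drawn with a circular spine. Now apply Theorem \ref{thmknots}.
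\end{proof}

We turn to links, where Lemma \ref{lemtangle} takes the place of the
knotted summand.

\begin{thm}\label{thmfan}
There is a constant $c$ such that, whenever $c\le m\le n$, some
embedding of $K_{m,n}$ has at least $((m-c)!)^2$ fewer non-split
two-component links than the fan embedding.
\end{thm}

\begin{proof}
We begin by recalling the relation between the fan embedding and grid
diagrams. Let $\Gamma\subset\R^3$ be the graph formed by the
\[
\begin{array}{lll}
\text{\emph{columns}} & \{i\}\times[1,n]\times\{1\}, & 1\le i\le m,\\
\text{\emph{rows}} & [1,m]\times\{j\}\times\{0\}, & 1\le j\le n,\\
\text{\emph{posts}} & \{(i,j)\}\times[0,1], & 1\le i\le m,\ 1\le j\le n.
\end{array}
\]
The map $(x,y,z)\mapsto(zx,(1-z)y,z)$ contracts the rows and columns to
points on two skew lines, and takes the posts to the straight segments
between them. So the fan embedding is obtained from $\Gamma$ by
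contracting the rows and columns. Each cycle of $K_{m,n}$ lifts to a
unique cycle of $\Gamma$, and disjoint cycles have disjoint lifts. In
the same way, any embedding of $\Gamma$ contracts to an embedding of
$K_{m,n}$ in which every link is isotopic to its lift. It is therefore
enough to work with $\Gamma$.

The projection of a lifted link to the $xy$-plane is a grid diagram. It
consists of horizontal and vertical segments, no two collinear, with
the vertical segment on top at each crossing. Its corners are the posts
of the link. Conversely, any diagram of a link or tangle can be put in
this form, by making it rectilinear and rotating crossings locally
where needed \cite{Cr}.

Fix such a diagram of the tangle $T$, lying below a horizontal line and
with its four ends going vertically up to that line. Suppose that it
has $s$ horizontal segments. Of its $2s$ corners, let $p$ lie on $C$
and $q$ on the two strings. Let $K$ be the trefoil used to define $T$.
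By \textbf{(C)}, choose $K'$ such that $J=K\#K'$ is $C_{p+q}$-equivalent
to the unknot. Complete the diagram of $T$, above the line, to a grid
diagram of $BD(J)$, placing all the twists needed for the zero framing
above the line. Suppose that this diagram has $r$ horizontal and $r$
vertical segments. None of these choices depends on $m$ or $n$, and we
put $c=r$.

Realize the diagram by a link $\lambda=C\cup D$ in the first $r$ rows
and columns of $\Gamma$. Let $E$ be the set of its $p+q$ posts in the
rows $1,\dots,s$. Each of these rows has two posts in $E$. So a lifted
link that contains $E$ has no other posts in these rows, and it agrees
with $\lambda$ in the half-space $y\le s+\frac12$. By Lemma
\ref{lemtangle}, every two-component link containing $E$ is non-split
in the fan embedding.

Let $U$ be the half-space $y\ge r-\frac12$. It misses $E$ and meets
$\lambda$ in one unknotted arc of $D$, the arc through the last row. By
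Lemma \ref{lembing}, Brunnian moves of type $(p,q)$ turn $\lambda$ into
the trivial link. Let $g$ be the embedding of $\Gamma$ given by Lemma
\ref{lemgraph}. A link that omits a post of $E$ keeps its type, and a
two-component link that contains $E$ was already non-split. Hence no
split two-component link of the fan embedding becomes non-split in $g$.

Let $a$ and $a'$ be the two columns that $D$ joins along row $r$.
Replace this part of $D$ by any path in $K_{m,n}$ from $a$ to $a'$
whose interior vertices are the rows $r,\dots,m$ and the columns
$r+1,\dots,m$. There are $(m-r+1)!\,(m-r)!$ such paths. Each resulting
link contains $E$, so it is non-split in the fan embedding. In $g$ it
differs from the trivial link $g(\lambda)$ only in the arc inside $U$.
This amounts to tying a local knot in $D$, so the link is split.
\end{proof}

\begin{rem}\label{remcomp}
The embedding constructed above also has fewer nontrivial links than
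the fan embedding when links with any number of components are counted.
Indeed, a link containing $E$ either has a non-split sublink by Lemma
\ref{lemtangle}, or has the two strings of $T$ on different components,
each having linking number $\pm1$ with $C$. The proof does not control
the number of non-split links with three or more components. Whether
the fan embedding minimizes the total number of non-split links of all
sizes remains open.
\end{rem}

The same diagram gives the corresponding result for complete graphs.

\begin{thm}\label{thmbook}
There is a constant $c$ such that, for every $n\ge c$, some embedding
of $K_n$ has at least $(n-c)!$ fewer non-split two-component links than
the canonical book representation.
\end{thm}

\begin{proof}
Take $m=n$, and let $\Gamma'$ be the part of $\Gamma$ in which
$y\le x$. Contracting its rows and columns gives a subgraph of the fan
embedding, with the columns on the spine and row $j$ in page $j$.
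Contract the posts $(j,j)$ as well. Page $j$ then holds the edges $ji$
with $i>j$, so the result is the canonical book representation. As
before, links in $K_n$ lift uniquely to $\Gamma'$.

Let $r$ and $s$ be as in the previous proof, and put $c=2r$. Realize
the same grid diagram in the rows $1,\dots,r$ and the columns
$r+1,\dots,2r$, and define $\lambda$, $E$, and $U$ as before. If a link
contains $E$, then both of its edges at each of the vertices
$1,\dots,s$ belong to $E$. Its lift therefore agrees with $\lambda$ in
the half-space $y\le s+\frac12$. Lemmas \ref{lemgraph}, \ref{lembing},
and \ref{lemtangle} again give an embedding $g$ in which $\lambda$ is
trivial and no split two-component link has become non-split.

Now replace the passage of $D$ through the vertex $r$ by a path through
the vertices $2r+1,\dots,n$ in any order. This changes the lift only
inside $U$. Each of the $(n-2r)!$ resulting links is non-split in the
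canonical book representation and split in $g$.
\end{proof}

\end{document}
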